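\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\setenumerate[1]{label=(\arabic*)}
\newcommand{\FF}{\mathbb F}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\uend}{\hfill$\lrcorner$}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Orbit Theorem and Parallel Quantum Isomorphism Test\\ for Graphs of Degree at Most Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that isomorphism of graphs of maximum degree at most five can be
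decided by uniform quantum circuits of polylogarithmic depth and
quasi-polynomial size. The circuits also compute an isomorphism and generators
of the automorphism group. Luks's polynomial-time algorithm for this problem is
sequential, and its parallel complexity has been open since the 1980s, even for
degree three.

The result follows from a theorem on group actions. Let $G$ be a solvable
permutation group of degree $n$ whose order has only polylogarithmic prime
divisors. For every action of $G$ that can be evaluated in $\NC$, orbit
equivalence, transporters, and stabilizers can be computed by quantum circuits
of the same depth and size. This includes set stabilizers in $2$-groups. The
proof represents an orbit by a quantum state on which the whole group continues
to act, so that the depths spent on the factors of a normal series add up
instead of multiplying.
\end{abstract}

\section{Introduction}

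Call a uniform family of circuits \emph{shallow} if, on inputs of length $n$, it
has depth $(\log n)^{O(1)}$ and size $2^{(\log n)^{O(1)}}$. Babai's algorithm
\cite{bab16} shows that \textsc{Graph Isomorphism} meets the size bound. Whether
it can also meet the depth bound is unknown. Nor is the problem known to be
$\mathsf P$-hard; the strongest hardness result is Tor\'an's \cite{tor04}, for
determinant classes.

Grohe and Marx \cite{gm15} decomposed the graphs excluding a fixed topological
subgraph into parts that are almost embeddable in a surface and parts of almost
bounded degree. They deduced a polynomial-time isomorphism test for these
graphs. From the parallel point of view, the two kinds of parts have fared very
differently. Isomorphism is decidable in logarithmic space for planar graphs
\cite{dlntw09}, for bounded genus \cite{ek14}, and for bounded tree width
\cite{es17}. For planar graphs, even logarithmically many Weisfeiler--Leman
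iterations suffice \cite{gk21}.

For bounded degree there is no comparable result. The sequential running time of
Luks's algorithm \cite{luk82} has been improved to $n^{(\log d)^{O(1)}}$
\cite{gns23} and recently to $n^{O(\log d)}$ \cite{hj26}, where $d$ is the
maximum degree. But these algorithms treat the orbits of a group one after
another, and each step needs the group computed by the previous one. Graphs with
bounded color classes can be handled in $\NC$ \cite{luk86}, as can the basic
tasks for permutation groups \cite{lm88,bls87}. That line of work left open the
computation of set stabilizers in $2$-groups and, with it, isomorphism of graphs
of degree three.

We show that both problems have shallow \emph{quantum} circuits.

\begin{theo}\label{th:intro-graphs}
Isomorphism of vertex-colored graphs of maximum degree at most five is decided
with bounded error by shallow quantum circuits. The circuits also compute an
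isomorphism, if there is one, and generators of the automorphism group.
\end{theo}

We know of no earlier shallow circuits, classical or quantum, even for degree
three. One consequence concerns the search for hardness results.

\begin{cor}\label{cor:intro-hard}
If isomorphism of graphs of maximum degree at most five is $\mathsf P$-hard
under $\NC$ reductions, then every problem in $\mathsf P$ has shallow quantum
circuits.
\end{cor}

Behind Theorem~\ref{th:intro-graphs} is a result that does not depend on the
kind of object being compared (see Theorem~\ref{th:orbit} for the precise
statement).

\begin{theo}[informal]\label{th:intro-orbit}
Let a solvable permutation group with only small prime divisors act on a set of
objects, and suppose that the action can be evaluated in $\NC$. Then shallow
quantum circuits decide whether two objects lie in the same orbit, and compute
transporters and stabilizers.
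\end{theo}

A solvable permutation group has a normal series of polylogarithmic length with
elementary abelian factors, and Simon's algorithm \cite{sim97} deals with one
such factor in parallel. It is therefore natural to recurse along the series.
Suppose that we can compute canonical forms under a normal subgroup $K$. We call
this procedure once to learn which element of the next factor to apply, and a
second time after applying it. The second call is needed because the image of a
canonical form under a group element is usually not canonical. Two consecutive
calls on each of $\log n$ levels already give polynomial depth.

We avoid the second call by replacing canonical forms with \emph{fingerprints}.
A fingerprint is a quantum state $\Phi(x)$ that identifies the $K$-orbit of $x$
and satisfies $\Phi(gx)=g\Phi(x)$ for every $g$ in the whole group. Thus all the
copies needed on the next level can be prepared at once, and transformed later.
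To pass from $K$ to the next subgroup of the series, we average the state
$\Phi(x)^{\otimes N}$ over the abelian factor, with the same group element acting
on all $N$ copies. For large $N$ these copies contain enough information to
recover that element in parallel, and hence to erase the register that holds it.

The closest earlier work is that of Friedl, Ivanyos, Magniez, Santha, and Sen
\cite{fimss14}. They solve orbit problems for solvable groups of bounded exponent
by a recursion on quantum states, and we use their method for finding a hidden
translation in $\FF_p^m$. Their states are uniform superpositions over single
orbits. Like the subgroup states of Watrous \cite{wat01}, they are built one
cyclic factor at a time, which takes depth at least the composition length. The
new ingredient here is the use of the $N$-fold states, which allows a whole
elementary abelian factor to be treated in one parallel step. The general plan
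of comparing superpositions over orbits is well known; see \cite{ats03}.
Polylogarithmic-depth quantum algorithms were obtained for factoring, up to
classical pre- and post-processing, by Cleve and Watrous \cite{cw00}.

Our result falls short of a parallel version of the theorem of Grohe and Marx in
three ways. The circuits are quantum. Their size is quasi-polynomial rather than
polynomial. And the degree is at most five, because nonsolvable groups appear at
degree six. In particular, we do not show that any of these problems is in $\NC$.

The proofs depend on the literature as follows.
\begin{itemize}
\item The Orbit Theorem uses the $\NC$ algorithms for permutation groups
  \cite{lm88,bls87} and for linear algebra \cite{mul87}, and Dixon's bound on
  derived length \cite{dix68}.
\item The two subroutines for abelian groups are due to Simon \cite{sim97} and to
  Friedl et al.\ \cite{fimss14}. We prove the parallel versions that we need.
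\item The reduction from graphs to groups is classical and works for every
  degree. It uses Luks's observation on the automorphism groups of connected
  graphs of bounded degree \cite{luk82}. A parallel reduction for degree three
  goes back to the work on permutation groups in $\NC$ \cite{lm88,bls87}; we give
  a complete proof.
\end{itemize}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:finger} defines
fingerprints. Section~\ref{sec:global} states the Orbit Theorem and derives it
from two local lemmas, which are proved in Section~\ref{sec:local}.
Section~\ref{sec:strings} gives applications to permutation group problems.
Section~\ref{sec:graphs} proves Theorem~\ref{th:intro-graphs}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We write $\FF_p$ for the field with $p$ elements and
$u\cdot v$ for the standard bilinear form on $\FF_p^m$. Groups act on the left,
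and permutation groups are given by generators. We assume throughout that $n$ is
larger than a suitable constant.

\subsection{Circuits}

Our quantum circuits use a fixed finite universal set of gates on at most three
qubits, closed under inverses and containing the Hadamard and Toffoli gates.
Ancillas start in the state $\ket0$. Circuit families are uniform in
polylogarithmic space. We use the following standard facts; see \cite{nc00}.

A classical circuit can be simulated reversibly, with its garbage removed, at a
polylogarithmic cost in depth. A classical bit can be copied to $w$ ancillas in
depth $O(\log w)$. Hence one register can control $w$ operations on disjoint
registers simultaneously. Measurements and classical post-processing can be
deferred, so that every algorithm can be run as a unitary circuit and inverted.

We treat the Fourier transform over $\FF_p$ as an exact gate, and all error bounds
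refer to circuits with these gates. At the very end, each such gate is replaced by
an approximation of error $\varepsilon$ that uses
$(p\log(1/\varepsilon))^{O(1)}$ gates. Our primes are polylogarithmic and an
inverse quasi-polynomial $\varepsilon$ suffices, so shallow circuits stay shallow.

The \emph{swap test} takes two states that are either equal or orthogonal. It
accepts with probability $1$ in the first case and $1/2$ in the second. On states
of $w$ qubits it has depth $O(\log w)$.

\subsection{Algebra}

\begin{fact}[\cite{lm88,bls87}]\label{fact:groups}
Given generators of $G\le\Sym(n)$, one can compute in $\NC$ the order of $G$,
generators of its derived subgroup, and a generating set of $G$ of size $O(n^2)$.
\end{fact}

\begin{fact}[\cite{dix68}]\label{fact:dixon}
Solvable subgroups of $\Sym(n)$ have derived length $O(\log n)$.
\end{fact}

\begin{fact}[\cite{mul87}]\label{fact:linear}
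Ranks, solutions of linear systems, and reduced row echelon forms over $\FF_p$
can be computed in $\NC$.
\end{fact}

\begin{lem}\label{lem:poly}
A nonzero homogeneous polynomial of degree $p$ over $\FF_p$ is nonzero on at
least a $p^{-2}$ fraction of the points of $\FF_p^m$.
\end{lem}

\begin{proof}
Replace each monomial $u_j^p$ by $u_j$. This does not change the function, and no
terms cancel, since there were no linear terms. We obtain a nonzero polynomial of
degree at most $p$ in which each variable has degree less than $p$. For $m=1$ the
assertion is now clear. For $m\ge2$, the generalized Reed--Muller code of order
$p$ has relative distance $(p-1)/p^2$ \cite{klp68}.
\end{proof}

A group is \emph{$q$-solvable} if it is solvable and every prime divisor of its
order is at most $q$. (The term is used only in this sense here.) This property
is preserved under subgroups, quotients, and extensions.

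\begin{lem}\label{lem:series}
Let $q\le(\log n)^{O(1)}$. Given a $q$-solvable group $G\le\Sym(n)$, classical
shallow circuits compute a series
\[
G=G_0\ge G_1\ge\dots\ge G_\ell=1,\qquad \ell=O(q\log^2n),
\]
of normal subgroups of $G$, together with a basis of each factor
$V_i:=G_i/G_{i+1}\cong\FF_{p_i}^{m_i}$. The number $\ell$ and the primes
$p_i\le q$ depend only on $n$ and $q$.
\end{lem}

\begin{proof}
Compute the derived series, padded with trivial groups to the length given by
Fact~\ref{fact:dixon}. Let $\pi_1,\dots,\pi_z$ list every prime $p\le q$ exactly
$\lfloor\log_pn\rfloor$ times, and let $e_a:=\pi_1\cdots\pi_a$. The order of every
element of $G$ divides $e_z$, because its cycles have length at most $n$.

Let $K>K'$ be consecutive terms of the derived series, possibly equal. Let $K_a$
be generated by $K'$ and the $e_a$-th powers of the generators of $K$. As $K/K'$
is abelian, $K_a/K'$ is the group of all $e_a$-th powers in $K/K'$. Thus $K_a$ is
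normal in $G$, we have $K_0=K$ and $K_z=K'$, and $K_{a-1}/K_a$ is an elementary
abelian $\pi_a$-group. These groups form the series.

To obtain a basis of $V_i$, keep a generator of $G_i$ if it enlarges the group
generated by $G_{i+1}$ and the generators before it. The orders of all these
groups are computed in parallel.
\end{proof}

If $b_1,\dots,b_{m_i}\in G_i$ represent the basis of $V_i$, then
\[
s_i(v):=b_1^{v_1}\cdots b_{m_i}^{v_{m_i}}
\]
represents $v\in V_i$, and it can be computed in $\NC$. Note that
$|V_i|\le n!\le2^{n^2}$, so $m_i\le n^2$.

\section{Fingerprints}\label{sec:finger}

\begin{defn}
A \emph{parallel action} of $G\le\Sym(n)$ is an action on a set
$X\subseteq\{0,1\}^r$, with $r\le n^{O(1)}$, such that $(g,x)\mapsto gx$ is
computed by a given uniform family of $\NC$ circuits.
\end{defn}

The set $X$ may be exponentially large. The map
$\ket g\ket x\mapsto\ket g\ket{gx}$ can be implemented in place: compute $gx$ in a
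fresh register, erase $x$ by computing $g^{-1}(gx)$, and swap. By applying it to
all entries of a tuple at once, we let $G$ act by unitary operators on
$\mathbb C[X^w]$. A controlled application takes depth
$O(\log w)+(\log n)^{O(1)}$.

Fix a parallel action, a series as in Lemma~\ref{lem:series}, and an integer
$N\ge1$. Let $\mathcal O_i(x)$ be the set of $G_{i+1}$-orbits contained in $G_ix$.
The \emph{fingerprints} $\Phi_i(x)\in\mathbb C[X^{N^{\ell-i}}]$ are defined by
\begin{equation}\label{eq:finger}
\Phi_\ell(x):=\ket x,\qquad
\Phi_i(x):=\frac1{\sqrt{|\mathcal O_i(x)|}}
\sum_{O\in\mathcal O_i(x)}\Phi_{i+1}(x_O)^{\otimes N},
\end{equation}
where $x_O$ is any element of $O$. The next lemma shows that this choice does not
matter.

\begin{lem}\label{lem:finger}
For all $i$, all $x,y\in X$, and all $g\in G$ the following hold.
\begin{enumerate}
\item $\Phi_i(x)$ is a unit vector that depends only on the orbit $G_ix$, and it
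  is supported on tuples with all entries in $G_ix$.
\item $\Phi_i(x)=\Phi_i(y)$ if $G_ix=G_iy$. Otherwise, the two vectors are
  orthogonal.
\item $\Phi_i(gx)=g\Phi_i(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use downward induction on $i$; the case $i=\ell$ is trivial. By (1) and (2) for
$i+1$, the summands in \eqref{eq:finger} are well defined and orthonormal, and
they are supported on tuples from $G_ix$. This gives (1). Distinct orbits are
disjoint, so (2) follows. Since $G_i$ and $G_{i+1}$ are normal in $G$, the element
$g$ maps $\mathcal O_i(x)$ bijectively onto $\mathcal O_i(gx)$. Applying (3) for
$i+1$ to each tensor factor of each summand gives (3).
\end{proof}

To describe a single level of the series, we use the following notion.

\begin{defn}\label{def:orth}
Let $V=\FF_p^m$. An \emph{orthogonal $V$-orbit} consists of a unit vector $\phi$
and unitary operators $U_v$, for $v\in V$, such that
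\begin{enumerate}
\item $U_0\phi=\phi$ and $U_vU_{v'}\phi=U_{v+v'}\phi$ for all $v,v'\in V$, and
\item any two of the vectors $U_v\phi$ are equal or orthogonal.
\end{enumerate}
We write $v\phi$ for $U_v\phi$. The \emph{stabilizer} is the subspace
$\{v\mid v\phi=\phi\}$.
\end{defn}

\begin{lem}\label{lem:level}
The vector $\phi:=\Phi_{i+1}(x)$ and the operators $U_v:=s_i(v)$ form an
orthogonal $V_i$-orbit. Its stabilizer is the image in $V_i$ of
$\{g\in G_i\mid gx=x\}$. For every complement $W$ of the stabilizer,
\begin{equation}\label{eq:average}
\Phi_i(x)=\frac1{\sqrt{|W|}}\sum_{t\in W}(t\phi)^{\otimes N}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:finger}, we have $v\phi=\Phi_{i+1}(s_i(v)x)$, and $G_{i+1}$ fixes
each of these vectors. This gives both conditions of Definition~\ref{def:orth}.
Moreover, $v\phi=\phi$ if and only if $s_i(v)x\in G_{i+1}x$, that is, if and only
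if the coset $G_{i+1}s_i(v)$ contains an element fixing $x$. It follows that
$t\mapsto G_{i+1}s_i(t)x$ is a bijection from $W$ to $\mathcal O_i(x)$, which
proves \eqref{eq:average}.
\end{proof}

\section{Local and Global Orbit Theorems}\label{sec:global}

\begin{theo}[Orbit Theorem]\label{th:orbit}
Let $q\le(\log n)^{O(1)}$, and fix a uniform family of $\NC$ circuits for
evaluating actions. There are shallow quantum circuits that, given a $q$-solvable
group $G\le\Sym(n)$ acting in this way on $X$ and two elements $x,y\in X$,
\begin{enumerate}
\item decide whether $y\in Gx$,
\item if so, compute $g\in G$ with $gx=y$, and
\item compute generators of the stabilizer of $x$ in $G$.
\end{enumerate}
The error probability is at most $2^{-n/2}$.
\end{theo}

The theorem is proved by repeating a local step, which turns copies of a
fingerprint into one fingerprint of the level above. In the following three
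statements, we are given an orthogonal $V$-orbit with $V=\FF_p^m$, $p\le q$, and
$|V|\le2^{n^2}$. We assume that $\phi$ has quasi-polynomially many qubits and that
the controlled operation $\ket v\otimes\xi\mapsto\ket v\otimes U_v\xi$ has shallow
circuits. We put $\kappa:=3n^2$. The number $N=n^{O(q)}$ depends only on $n$ and
$q$; it is fixed in Section~\ref{sec:local}.

\begin{theo}[Local Averaging Theorem]\label{th:average}
There are shallow quantum circuits that transform $3N$ copies of $\phi$ into a
state within trace distance $2^{-n}$ of
\[
\frac1{\sqrt{|W|}}\sum_{t\in W}(t\phi)^{\otimes N},
\]
where $W$ is a complement of the stabilizer.
\end{theo}

The state does not depend on the choice of $W$, since it is the normalized sum
over the distinct vectors of the orbit.

\begin{proof}[Proof of the Orbit Theorem~\ref{th:orbit}]
Compute the series of Lemma~\ref{lem:series}. Since $N^\ell=n^{O(q^2\log^2n)}$,
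all fingerprints have quasi-polynomially many qubits. The controlled operators
$s_i(v)$ therefore have shallow circuits, with bounds that do not depend on $i$.

\medskip\noindent\textit{Claim 1.} Given $z\in X$ and $i$, shallow circuits prepare
$\Phi_i(z)$ with error at most $2^{-n+(\log n)^{O(1)}}$.

\smallskip\noindent\textit{Proof.} Prepare $3N$ copies of $\Phi_{i+1}(z)$
recursively and in parallel, and apply Theorem~\ref{th:average}. By
Lemma~\ref{lem:level}, the result approximates $\Phi_i(z)$. The circuit is a tree
of height at most $\ell$ and branching $3N$, with one application of
Theorem~\ref{th:average} at each inner node. Its depth is $\ell$ times a fixed
polylogarithm, and it has quasi-polynomially many nodes. Trace distance is
subadditive under tensor products and does not increase under quantum operations.
So the errors of the nodes add up. \uend

\medskip
For (1), perform $n$ swap tests on copies of $\Phi_0(x)$ and $\Phi_0(y)$, and use
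Lemma~\ref{lem:finger}(2).

For (2), we show more generally how to find an element of $G_j$ that maps $x$ to a
given $y\in G_jx$. Let $y_j:=y$, and suppose that $y_i\in G_ix$ has been computed.
Then $\Phi_{i+1}(y_i)$ belongs to the orthogonal $V_i$-orbit of
$\phi:=\Phi_{i+1}(x)$. Prepare copies of both states by Claim~1. Using
Lemmas~\ref{lem:stab} and \ref{lem:shift} below, find $t_i\in V_i$ with
$t_i\phi=\Phi_{i+1}(y_i)$. Then $y_{i+1}:=s_i(t_i)^{-1}y_i$ lies in $G_{i+1}x$.
After at most $\ell$ rounds we have $y_\ell=x$, and
$s_j(t_j)\cdots s_{\ell-1}(t_{\ell-1})$ maps $x$ to $y$. The rounds are
consecutive, which costs one more factor of $\ell$ in the depth.

For (3), use Lemma~\ref{lem:stab} to compute a basis of the stabilizer of
$\Phi_{i+1}(x)$ in $V_i$, for all $i$ in parallel. For each basis vector $v$, use
the previous paragraph to find $k\in G_{i+1}$ with $kx=s_i(v)x$. The element
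$k^{-1}s_i(v)$ fixes $x$ and represents $v$. By Lemma~\ref{lem:level} and downward
induction on $i$, the elements obtained on levels $i,\dots,\ell-1$ generate the
stabilizer of $x$ in $G_i$.

Altogether there are quasi-polynomially many steps, each with error at most
$2^{-n}$. The total error is at most $2^{-n/2}$.
\end{proof}

\subsection{The Two Local Lemmas}

\begin{lem}[Stabilizer]\label{lem:stab}
Given $N$ copies of $\phi$, shallow quantum circuits compute the reduced row
echelon basis of the stabilizer, with error probability at most $2^{-\kappa}$.
\end{lem}

\begin{lem}[Shift]\label{lem:shift}
Let $W\le V$ be given by a basis, and suppose that $W$ meets the stabilizer
trivially. Given $N$ copies of $\phi$ and $N$ copies of $t\phi$, for an unknown
$t\in W$, shallow quantum circuits compute $t$ with error probability at most
$2^{1-\kappa}$.
\end{lem}

The circuit of Lemma~\ref{lem:shift} does not depend on $t$. We can therefore run
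it on a superposition over $t$.

\begin{proof}[Proof of the Local Averaging Theorem~\ref{th:average}]
Spend $N$ copies on Lemma~\ref{lem:stab}. If it succeeds, its output is a fixed
basis of the stabilizer, from which we compute a fixed complement $W$. Prepare the
uniform superposition over $t\in W$ in a control register, and apply $U_t$ to each
of the next $N$ copies. Together with the last $N$ copies and the ancillas for
Lemma~\ref{lem:shift}, the state is
\[
\frac1{\sqrt{|W|}}\sum_{t\in W}\ket t\otimes\xi_t,\qquad
\xi_t:=(t\phi)^{\otimes N}\otimes\phi^{\otimes N}\otimes\ket0.
\]
Let $A$ be the unitary version of the circuit of Lemma~\ref{lem:shift}. It acts on
$\xi_t$ and not on the control register. Apply $A$, add its output bitwise to the
control register, and apply $A^{-1}$. Call this unitary operator $E$.

Let $\delta:=2^{1-\kappa}$. We can write $A\xi_t=\alpha_t+\beta_t$, where the output
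register of $\alpha_t$ contains $t$ and $\|\beta_t\|\le\sqrt\delta$. The addition
maps $\ket t\otimes\alpha_t$ to $\ket0\otimes\alpha_t$. Hence
\[
\big\|E(\ket t\otimes\xi_t)-\ket0\otimes\xi_t\big\|\le2\sqrt\delta .
\]
By the triangle inequality, the final state has distance at most
$2\sqrt{\delta|W|}\le2^{2-n^2}$ from
\[
\ket0\otimes\Big(\frac1{\sqrt{|W|}}\sum_{t\in W}(t\phi)^{\otimes N}\Big)
\otimes\phi^{\otimes N}\otimes\ket0.
\]
This is a product state, so we may discard all factors but the second. Including
the failure probability of Lemma~\ref{lem:stab}, the error is less than $2^{-n}$.
\end{proof}

\section{Proofs of the Local Lemmas}\label{sec:local}

Let $\omega:=e^{2\pi i/p}$. Both proofs draw independent samples, all at the same
time, and then solve a linear system. We set
\[
N:=2q^5\big(n^{2q}+\kappa\big).
\]
Linear systems of size $N^{O(1)}$ are solved in depth $(q\log n)^{O(1)}$ by
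Fact~\ref{fact:linear}.

\subsection{Computing the stabilizer}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
This is Simon's algorithm. Let $S$ be the stabilizer. From one copy of $\phi$,
prepare $|V|^{-1/2}\sum_v\ket v\otimes v\phi$. Apply the Fourier transform to each
coordinate of $v$, and measure these coordinates. The outcome $u$ has probability
\[
\frac1{|V|^2}\Big\|\sum_{v\in V}\omega^{u\cdot v}\,v\phi\Big\|^2 .
\]
The vectors $v\phi$ are constant on the cosets of $S$ and orthonormal for distinct
cosets. So this probability is $|S|/|V|$ if $u\in S^\perp$, and $0$ otherwise.

The space $S^\perp$ has fewer than $p^m$ hyperplanes, and each contains all $N$
samples with probability $p^{-N}$. Thus the samples span $S^\perp$, except with
probability $p^{m-N}\le2^{-\kappa}$. We compute $S$ by linear algebra.
\end{proof}

\subsection{Computing the shift}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
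We follow the method of \cite{fimss14}. Using its basis, identify $W$ with
$\FF_p^k$. We may assume $k\ge1$. The vectors $v\phi$, for $v\in W$, are
orthonormal.

One sample uses one copy of $\phi$ and one copy of $t\phi$. Prepare the uniform
superposition over $v\in W$ and $b\in\{0,1\}$. If $b=1$, swap the two copies. Then
apply $U_v$ to the first and $U_{-v}$ to the second. The state is now
$(2|W|)^{-1/2}\sum_{v,b}\ket{v,b}\otimes f_b(v)$, where
\[
f_0(v)=v\phi\otimes(t-v)\phi,\qquad
f_1(v)=(v+t)\phi\otimes(-v)\phi=f_0(v+t).
\]
Apply the Fourier transform to $v$ and a Hadamard gate to $b$, and measure both.

\medskip\noindent\textit{Claim 1.} The outcome $(u,1)$ has probability $0$ if
$u\cdot t=0$. Otherwise, it has probability at least $4/(p^2|W|)$.

\smallskip\noindent\textit{Proof.} The vector accompanying $\ket{u,1}$ is
\[
\frac1{2|W|}\sum_{v\in W}\omega^{u\cdot v}\big(f_0(v)-f_0(v+t)\big)
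=\frac{1-\omega^{-u\cdot t}}{2|W|}\sum_{v\in W}\omega^{u\cdot v}f_0(v).
\]
The vectors $f_0(v)$ are orthonormal, so its squared norm is
$\sin^2(\pi(u\cdot t)/p)/|W|$. Finally, $\sin(\pi/p)\ge2/p$. \uend

\medskip
Let $\mathcal P$ be the space of homogeneous polynomials of degree $p-1$ in
$u_1,\dots,u_k$ over $\FF_p$. Its dimension $D$ is at most $k^{p-1}\le n^{2q}$.
Draw $N_1:=p^5(D+\kappa)$ samples. Consider the linear system in the coefficients
of $P\in\mathcal P$ that has the equation $P(u)=1$ for each sample $(u,1)$.

If $t=0$, there is no such sample. In the absence of such samples, we output $0$.
Now suppose that $t\ne0$.

\medskip\noindent\textit{Claim 2.} Except with probability $2^{-\kappa}$, the only
solution of the system is $P_t(u):=(u\cdot t)^{p-1}$.

\smallskip\noindent\textit{Proof.} By Claim~1, $P_t$ is a solution. Let
$P\ne P_t$ be another element of $\mathcal P$. Then
$(P(u)-P_t(u))(u\cdot t)$ is a nonzero homogeneous polynomial of degree $p$. By
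Lemma~\ref{lem:poly}, at least $|W|/p^2$ vectors $u$ satisfy both $u\cdot t\ne0$
and $P(u)\ne1$. By Claim~1, each sample therefore excludes $P$ with probability at
least $4/p^4$. The probability that some $P\ne P_t$ survives is at most
$p^D\exp(-4N_1/p^4)\le2^{-\kappa}$. \uend

\medskip
In particular, the zero polynomial is excluded, so there is a sample $(u,1)$.
Solve the system to obtain $P_t$. Choose $j$ such that the coefficient of
$u_j^{p-1}$ is nonzero; this means that $t_j\ne0$. For $j'\ne j$, the coefficient
of $u_j^{p-2}u_{j'}$ is $(p-1)t_j^{p-2}t_{j'}=-t_{j'}/t_j$. So we know $t$ up to a
nonzero scalar.

For each of the $p-1$ candidates $t'$, perform $\kappa+p$ swap tests on fresh
copies of $t'\phi$ and $t\phi$. The candidate $t$ passes all of them. The
probability that another candidate does so is at most $2^{-\kappa}$.

We have used at most $N_1+p(\kappa+p)\le N$ copies of each state. The circuit
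consists of one round of sampling, one linear system, and one round of swap tests.
Hence it is shallow.
\end{proof}

\section{Strings, Codes, and Cosets}\label{sec:strings}

To apply the Orbit Theorem, we only need an encoding of the objects that is unique
and can be updated in $\NC$.

\begin{cor}\label{cor:problems}
For $q$-solvable groups $G,H\le\Sym(n)$ with $q\le(\log n)^{O(1)}$, shallow quantum
circuits compute the following sets. Each is reported as empty or returned as a
coset of a group given by generators.
\begin{enumerate}
\item The elements of $G$ that map one given labeling of $[n]$, or of $[n]^2$, to
  another. In particular, they compute set stabilizers.
\item The elements of $G$ that map one given hypergraph on $[n]$, with $n^{O(1)}$
  edges, to another.
\item The elements of $G$ that map one given binary linear code of length $n$ to
  another.
\item The intersection $Ga\cap Hb$, for $a,b\in\Sym(n)$.
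\end{enumerate}
\end{cor}

\begin{proof}
For (1), the action permutes the entries of a vector or matrix. For (2), encode a
hypergraph by the sorted list of its edges. For (3), encode a code by its reduced
row echelon basis. All these actions are parallel.

For (4), let $G\times H\le\Sym(2n)$ act on $\Sym(n)$ by $(g,h)z:=gzh^{-1}$. The pair
$(g,h)$ maps $ab^{-1}$ to the identity if and only if $ga=hb$. So $Ga\cap Hb$ is the
image of a transporter coset under $(g,h)\mapsto ga$.
\end{proof}

\section{Graph Isomorphism}\label{sec:graphs}

Luks's reduction from graphs to groups grows a ball by one layer at a time, which
may take linearly many steps. We double the radius instead, working around all
edges at once. This part of the argument is classical and applies to every fixed
degree bound $d\ge3$.

Let $Z$ be a vertex-colored graph of maximum degree at most $d$. An \emph{arc} is
an ordered pair of adjacent vertices. For an arc $e=(u,v)$ and $r\ge1$, the
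\emph{ball} $B_r(e)$ is the colored subgraph induced by the vertices at distance at
most $r$ from $\{u,v\}$. Isomorphisms from $B_r(e)$ to $B_r(e')$ are required to map
$e$ to $e'$.

Let $\Gamma_{d-1}$ be the class of finite groups whose composition factors are all
isomorphic to subgroups of $\Sym(d-1)$. It is closed under subgroups, quotients, and
extensions \cite{luk82}. The members of $\Gamma_4$ are $3$-solvable.

\begin{lem}[\cite{luk82}]\label{lem:luks}
$\Aut(B_r(e))\in\Gamma_{d-1}$.
\end{lem}

\begin{proof}
Let $K_j$ be the group of automorphisms that fix all vertices at distance at most
$j$ from $e$. Then $K_0=\Aut(B_r(e))$ and $K_r=1$. Assign each vertex at distance
$j+1$ to one of its neighbors at distance $j$, choosing the first such neighbor in a
fixed order. The group $K_j$ preserves this assignment. Each vertex at distance $j$
receives at most $d-1$ vertices, since it has a neighbor at distance at most $j$.
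So $K_j/K_{j+1}$ embeds into a direct power of $\Sym(d-1)$.
\end{proof}

The \emph{table of radius $r$} contains generators of $\Aut(B_r(e))$ for every arc
$e$ of $Z$. For every pair of arcs $e,e'$, it also contains an isomorphism from
$B_r(e)$ to $B_r(e')$, or records that there is none. By a \emph{labeling problem}
we mean an instance of the problem in Corollary~\ref{cor:problems}(1).

\begin{lem}[Doubling Lemma]\label{lem:double}
The table of radius $2r$ can be computed from the table of radius $r$ by an $\NC$
computation with two rounds of oracle calls. Each round consists of polynomially
many labeling problems for groups in $\Gamma_{d-1}$.
\end{lem}

\begin{proof}
We treat all pairs of arcs $e,e'$ in parallel. Let $F(e)$ be the set of arcs of
$B_r(e)$.

\medskip\noindent\textit{Claim 1.} The vertex set of $B_{2r}(e)$ is the union of the
vertex sets of the balls $B_r(f)$, for $f\in F(e)$. Every isomorphism $\theta$ from
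$B_{2r}(e)$ to $B_{2r}(e')$ maps $B_r(e)$ onto $B_r(e')$, and it maps $B_r(f)$ onto
$B_r(\theta f)$ for each $f\in F(e)$.

\smallskip\noindent\textit{Proof.} Each vertex of $B_{2r}(e)$ has distance at most
$r$ from a vertex of $B_r(e)$, and each vertex of $B_r(e)$ lies on an arc in $F(e)$.
Conversely, a path of length at most $r$ that starts in $B_r(e)$ stays in
$B_{2r}(e)$. This proves the first assertion. It also shows that $B_r(f)$ is the
same whether it is taken in $Z$ or in $B_{2r}(e)$, which implies the second. \uend

\medskip
Label each arc $f$ of $Z$ by the first arc $f'$ with $B_r(f)\cong B_r(f')$. Let
$A(e,e')$ be the set of isomorphisms from $B_r(e)$ to $B_r(e')$ that preserve these
labels. If the two balls are isomorphic, pull the labels of $B_r(e')$ back along the
isomorphism in the table. Computing $A(e,e')$ is then a labeling problem for
$\Aut(B_r(e))$. These problems form the first round. If $A(e,e')$ is empty, then
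$B_{2r}(e)\not\cong B_{2r}(e')$ by Claim~1. Assume that it is not empty, and let
\[
\Omega(e):=\{(f,w)\mid f\in F(e),\ w\in V(B_r(f))\}.
\]
Let $\Delta(e,e')$ be the set of all bijections from $\Omega(e)$ to $\Omega(e')$ of
the form
\[
(f,w)\mapsto(\alpha f,\beta_f(w)),\qquad
\alpha\in A(e,e'),\quad \beta_f\in\Iso\big(B_r(f),B_r(\alpha f)\big).
\]
The group $\Delta(e,e)$ is an extension of $\prod_{f\in F(e)}\Aut(B_r(f))$ by
$A(e,e)$, so it lies in $\Gamma_{d-1}$ by Lemma~\ref{lem:luks}. The set
$\Delta(e,e')$ is one of its cosets.

Both are available in $\NC$. Every $\alpha\in A(e,e')$ extends to an element of
$\Delta(e,e')$ if we take the maps $\beta_f$ from the table. To generate
$\Delta(e,e)$, extend the generators of $A(e,e)$ in this way. Then add the
generators of each $\Aut(B_r(f))$, acting on the points $(f,w)$ and fixing all
others.

Label a pair $((f_1,w_1),(f_2,w_2))$ of points according to whether $w_1$ and $w_2$
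are equal, adjacent, or neither. Let $\Delta^*(e,e')$ be the set of elements of
$\Delta(e,e')$ that preserve these labels. After pulling back along one element of
$\Delta(e,e')$, its computation is a labeling problem for $\Delta(e,e)$. These
problems form the second round.

\medskip\noindent\textit{Claim 2.} The maps induced by the elements of
$\Delta^*(e,e')$ on the second coordinates are exactly the isomorphisms from
$B_{2r}(e)$ to $B_{2r}(e')$.

\smallskip\noindent\textit{Proof.} An element of $\Delta^*(e,e')$ preserves
equality and inequality of second coordinates. By Claim~1, it therefore induces a
bijection between the vertex sets of the two balls. This bijection preserves
adjacency and non-adjacency because of the labels, and it preserves colors because
each $\beta_f$ does. It maps $e$ to $e'$, since $\alpha e=e'$ and $\beta_e$ maps $e$
to $\alpha e$.

Conversely, let $\theta$ be an isomorphism. By Claim~1, its restriction $\alpha$ to
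$B_r(e)$ lies in $A(e,e')$, and its restriction $\beta_f$ to $B_r(f)$ is an
isomorphism onto $B_r(\alpha f)$. These restrictions define an element of
$\Delta^*(e,e')$ that induces $\theta$. \uend

\medskip
We obtain the new table by taking the induced maps. Finally, we shorten the
generating sets by Fact~\ref{fact:groups}, so that the size of the table is bounded
by the same polynomial for all radii.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro-graphs}]
Let $Z$ be the disjoint union of the two input graphs, and let $n:=|V(Z)|$. Balls of
radius $1$ have at most ten vertices, so the table of radius $1$ is computed by brute
force. Apply Lemma~\ref{lem:double} with $d=5$, $\lceil\log n\rceil$ times. All groups
that occur lie in $\Gamma_4$ and have polynomial degree. We answer the oracle calls by
Corollary~\ref{cor:problems}(1), adding fixed points if necessary so that each group
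has degree at least $n$. There are polynomially many calls, arranged in $O(\log n)$
rounds, and each has error at most $2^{-n/2}$.

In the last table, each ball is a whole connected component. Two components with
edges are isomorphic if and only if a fixed arc of the first and some arc of the
second have isomorphic balls. Isolated vertices are compared by color. The input
graphs are isomorphic if and only if they have the same number of components of each
type. In that case, we match the components and take the isomorphisms from the table.

The automorphism group of a component with an arc $e$ is generated by the
automorphisms of the ball at $e$, together with one isomorphism to the ball at $e'$
for each arc $e'$ of the component for which there is one. For the automorphism group
of a whole graph, add an exchange of each pair of isomorphic components.
\end{proof}

Corollary~\ref{cor:intro-hard} follows by composing an $\NC$ reduction with these
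circuits. The result also extends to parts of almost bounded degree, such as those in
the structure theorem of Grohe and Marx, when their degree bound is five.

\begin{cor}
Shallow quantum circuits decide isomorphism of $n$-vertex graphs in which at most
$(\log n)^{O(1)}$ vertices have degree greater than five.
\end{cor}

\begin{proof}
There are quasi-polynomially many bijections between the two sets of exceptional
vertices. Try all of them in parallel. For each bijection that preserves colors and
adjacency, delete the exceptional vertices, and add to the color of every other vertex
its set of exceptional neighbors, identified along the bijection. Then apply
Theorem~\ref{th:intro-graphs}, repeated in parallel often enough for a union bound.
\end{proof}

\section{Conclusions}

We have shown that the sequential dependence in Luks's method can be removed by a
quantum algorithm when the groups are solvable and involve only small primes. This
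gives shallow quantum circuits for set stabilizers in $2$-groups and for isomorphism of
graphs of degree at most five.

The main question left open is whether classical shallow circuits exist. Our proof does
not suggest a simulation: the fingerprints live in spaces of exponential dimension, and
Simon's algorithm has no efficient classical counterpart for black-box actions. It is
possible that isomorphism of cubic graphs is an example of a natural problem in
$\mathsf P$ whose parallel complexity is much lower for quantum than for classical
computation.

A second question concerns larger degrees. The Doubling Lemma holds for every $d$, and
the definition of fingerprints makes sense for every normal series. What is missing is
an analog of Lemmas~\ref{lem:stab} and \ref{lem:shift} for direct powers of a fixed
nonabelian simple group, beginning with the alternating group on five points. Such an
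analog would be a first step towards a parallel isomorphism test for all classes with
an excluded topological subgraph.

Finally, the size of our circuits is quasi-polynomial because every level of the series
consumes many copies of the level below. We do not know whether polynomial size can be
achieved together with polylogarithmic depth.

\end{document}
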